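# Optimal QSE Diagonalization of the Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of basis states needed for quasi-sparse eigenvector (QSE) diagonalization of the two-dimensional Hubbard model is studied in the large-volume limit. At weak coupling, the exact exponential rate needed to recover any given fraction of the correlation energy is found. It is attained by an explicit set of Wannier determinants, and no other choice of spin-definite orbitals, orthogonal or not, does better. Momentum Fock states require at least the cube of this number. The same cubic saving is proved at every fixed coupling when the exponential rate is small. The first-order enhancement (EQSE) of an optimal polynomial-size momentum basis is shown to recover a vanishing fraction of the correlation energy.

## 1 Introduction

The QSE method diagonalizes a Hamiltonian on a selected set of $N$ basis states [1], and EQSE adds a first-order correction from the states left out [2]. Salwen [3] applied both to the Hubbard model,

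$$H=-\sum_{\langle x,y\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma})+U\sum_x n_{x\uparrow}n_{x\downarrow},$$

using momentum Fock states. About 1000 symmetrized states sufficed on the $4\times4$ lattice, while 4000 did not on the $8\times8$ lattice. The number actually needed, and the precision of the correction, were left open.

The same two steps underlie selected configuration interaction [4,5]. Its usual orbitals are natural orbitals [6], which are plane waves for a translation-invariant state. Natural orbitals need not be optimal [7,8], and localized orbitals have long been used for extended systems [9]. For the Hubbard model, numerical studies find exponential growth of the basis and a strong dependence on the orbitals [10,11]. Momentum space is generally regarded as the compact choice at weak coupling [12,13]. Schmidt ranks are known to bound the number of determinants from below [14]. We know of no earlier determination of the optimal exponent.

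We find that exponent at weak coupling, construct a basis that attains it, and prove that plane waves miss it by a factor between 3 and 4. The reason is that the interaction creates two particles and two holes close together. A localized basis records one position for this quadruple, whereas a momentum basis must record at least three momenta.

## 2 Momentum and Wannier Lattice Formulation

We use a periodic $L\times L$ lattice, with $L$ a power of two and $V=L^2$. There are $n_e$ electrons of each spin, and $\rho_L=n_e/V\to\rho\in(0,1)$. Let $e(k)=-2(\cos k_1+\cos k_2)$. The Fermi sea $F$ fills the $n_e$ lowest momenta for each spin, up to the level $\mu_L\to\mu$. Then

$$H=E_F+T+UW,\qquad W=\sum_x(n_{x\uparrow}-\rho_L)(n_{x\downarrow}-\rho_L).\tag{1}$$

Here $E_F=\langle F|H|F\rangle$, and $T\ge0$ assigns energy $|e(k)-\mu_L|$ to each particle or hole. In the momentum basis, every term of $W$ changes exactly four occupation numbers.

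**Wannier bases.** For a power of two $b\le L$, divide the momenta into $b^2$ equal squares. In each square $\Lambda$ that lies wholly inside or wholly outside $F$, replace the plane waves by

$$|\Lambda,y\rangle=\frac bL\sum_{k\in\Lambda}e^{-iky}|k\rangle,\qquad y\in(b\mathbb Z/L\mathbb Z)^2 .$$

Keep the plane waves in the other squares. The new orbitals are orthonormal, and $|F\rangle$ is still a basis determinant.

**Gains.** The *gain* of a unit vector is $E_F-\langle H\rangle$. The gain $G_\infty$ of the ground state is what we call the correlation energy. We consider the largest gain in three classes:

- $G_{\rm pw}(N)$: combinations of $N$ plane-wave determinants.
- $G_{\rm loc}(N)$: combinations of $N$ determinants from one Wannier basis.
- $G_{\rm any}(N)$: sums of $N$ arbitrary products $\psi_\uparrow\otimes\psi_\downarrow$.

The last class includes all sums of $N$ determinants of spin-definite orbitals, even with different, non-orthogonal orbitals in each term. Symmetrization as in [3] changes $N$ by a factor of at most 16.

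**Constants.** Put $\xi=e-\mu$. Let $\mathcal K$ be the set of $(k_1,\dots,k_4)$ with $\sum k_i=0$ modulo $2\pi$, $\xi(k_1),\xi(k_3)>0$ and $\xi(k_2),\xi(k_4)<0$. Integrals and norms $\|f\|$ refer to $dk_1dk_2dk_3/(2\pi)^6$ on $\mathcal K$. With $\Delta=\sum_i|\xi(k_i)|$, define

$$\kappa^2=\int1,\qquad m(\lambda)=\int\frac1{\Delta+\lambda},\qquad \gamma(r)=\min_{\lambda\ge0}\,[m(\lambda)+\lambda r].\tag{2}$$

The density of states is at worst logarithmic. So for each $s_0>0$ and all large $L$, the fraction of momenta within energy $s\ge s_0$ of the Fermi level is at most $\omega(s)=Cs^{9/10}$. It follows that $r_*=\int\Delta^{-2}$ is finite. The concave function $\gamma$ increases strictly from $0$ to $m(0)$ on $[0,r_*]$ and is constant afterwards. The number $m(0)$ is the familiar second-order coefficient [15].

**Excitation fields.** Relative to a plane-wave determinant $B$, usually $F$, there are four species of excitation. They are up particles, up holes, down particles and down holes. Write their annihilators as $a_{i,k}$, labelling holes by minus the vacated momentum, and set $a_i(x)=V^{-1/2}\sum_ke^{ikx}a_{i,k}$. Then

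$$W=Q+Q^\dagger+R,\qquad Q=\sum_xa_1^\dagger(x)a_2^\dagger(x)a_3^\dagger(x)a_4^\dagger(x).$$

Each term of $R$ is a normal-ordered product of four fields at one site, with at least one creator and one annihilator. A field restricted to a fraction $\delta$ of the momenta has norm at most $\sqrt\delta$. If $\mathcal N$ counts excitations, Cauchy–Schwarz gives

$$|\langle Q\rangle|\le\sqrt{V\langle\mathcal N\rangle},\qquad|\langle R\rangle|\le C\langle\mathcal N\rangle .\tag{3}$$

Call a real smooth function $f$ *admissible* if it is supported in the part of $\mathcal K$ where all $|\xi(k_i)|\ge\varepsilon$, for some $\varepsilon>0$. Our main example is $w=\prod_i\chi(|\xi(k_i)|)$. Here $\chi$ is a smooth step from 0 below $\varepsilon$ to 1 above $2\varepsilon$.

It helps to give each species a full set of $V$ modes. We keep a chosen subset of its modes, by default those with $|\xi|\ge\varepsilon$, and adjoin an empty auxiliary mode for every other momentum. Call the resulting annihilators $A_{i,k}$ and their number operator $\mathcal N_A$. The fields $A_i(x)$ are now canonical. Define

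$$Q[f]=\frac1V\sum_{\sum k_i=0}f(k)\prod_{i=1}^4A^\dagger_{i,k_i}
=\sum_{x,y}\check f(y)\,A_1^\dagger(x+y_1)A_2^\dagger(x+y_2)A_3^\dagger(x+y_3)A_4^\dagger(x).\tag{4}$$

The coefficients $\check f$ decay faster than any power, uniformly in $L$, and $\sum_y|\check f(y)|^2\to\|f\|^2$.

## 3 Results

Write $N_\nu=\lfloor\exp(V\nu\ln(1/\nu))\rfloor$. In Theorem 1, the upper or lower limit $L\to\infty$ is taken first.

**Theorem 1.**

**(a)** Fix $r>0$, put $\nu=rU^2$ and let $U\to0$. Then $G_\infty=U^2V(m(0)+o(1))$, and

$$\frac{G_{\rm loc}(N_\nu)}{U^2V}=\gamma(r)+o(1),\qquad \frac{G_{\rm any}(N_\nu)}{U^2V}=\gamma(r)+o(1),$$

$$\gamma(r/4)-o(1)\le\frac{G_{\rm pw}(N_\nu)}{U^2V}\le\gamma(r/3)+o(1).$$

**(b)** Fix any $U\ne0$ and let $\nu\to0$. Then

$$\frac{G_{\rm loc}(N_\nu)}{\kappa|U|V\sqrt\nu}\ge2-o(1),\qquad 1-o(1)\le\frac{G_{\rm pw}(N_\nu)}{\kappa|U|V\sqrt\nu}\le\frac2{\sqrt3}+o(1).$$

In both regimes, a Wannier basis reaches the best energy of $N$ plane-wave states with at most $N^{1/3+o(1)}$ states. For $0<\phi<1$, define $r_\phi$ by $\gamma(r_\phi)=\phi\,m(0)$. Part (a) gives the following cost of recovering the fraction $\phi$ of the correlation energy.

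| Basis | $\ln N\,/\,(VU^2\ln U^{-2})$ as $U\to0$ |
|---|---|
| Plane waves | between $3r_\phi$ and $4r_\phi$ |
| Wannier orbitals | $r_\phi$ |
| Best possible spin-definite orbitals | $r_\phi$ |

Next, let $\mathcal S$ be a set of $N$ plane-wave determinants, with QSE vector $\psi$ and energy $E_0=E_F-G$. The enhanced energy [2,3] is

$$E_{\rm EQSE}=E_0-\sum_{v\notin\mathcal S}\frac{|\langle v|H|\psi\rangle|^2}{\langle v|H|v\rangle-E_0}.$$

**Theorem 2.** For every $U$ and $L$, if $G>0$ then

$$G\le|U|\sqrt{\tfrac12n_e\ln N},\qquad 0\le E_0-E_{\rm EQSE}\le\frac{2U^2n_e\ln(2N)}{3G}.$$

Fix $U\neq0$ and $a\ge3$. If $V^3\le N\le V^a$ and $\mathcal S$ minimizes $E_0$, then $E_F-E_{\rm EQSE}=O(\sqrt V\ln V)$, whereas $G_\infty\ge cV$ for some $c>0$.

Size inconsistency of corrections of this type is known [16]. Theorem 2 quantifies it for the Hubbard model.

### 3.1 The first-order correction

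We prove Theorem 2. In a plane-wave determinant $v$, the up and down positions are independent determinantal processes of uniform density. Given the down positions, the number of up electrons on those sites is a sum of $n_e$ independent Bernoulli variables [17]. The operator $W$ is this number minus its mean. Hoeffding's lemma therefore gives $\langle v|e^{sW}|v\rangle\le e^{s^2n_e/8}$.

Averaging over a Gaussian $s$ of variance $3/n_e$ gives $\langle v|e^{3W^2/(2n_e)}|v\rangle\le2$. For a positive operator $O$ and any unit vector $\psi$ in the span of $\mathcal S$, we have $\langle\psi|O|\psi\rangle\le\sum_{v\in\mathcal S}\langle v|O|v\rangle$. Jensen's inequality then yields

$$|\langle W\rangle|\le\sqrt{\tfrac12n_e\ln N},\qquad\langle W^2\rangle\le\tfrac23n_e\ln(2N).\tag{5}$$

Since $T\ge0$, the first inequality bounds $G$. The denominators in $E_{\rm EQSE}$ are at least $G$, and the numerators sum to at most $U^2\langle W^2\rangle$. This bounds the correction.

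The span of $|F\rangle$ and $Q|F\rangle$ involves at most $V^3$ determinants. The off-diagonal element of $H$ on this span has modulus $|U|\sqrt V(\kappa+o(1))$. The diagonal elements are $E_F+O(1)$, by (3). An optimal $\mathcal S$ thus has $G\ge c\sqrt V$, which gives the stated order. The bound $G_\infty\ge cV$ follows from the lower bound in Theorem 1(b), proved next. ∎

### 3.2 The explicit basis

**Lemma 1.** Fix an admissible $f\ne0$ and $\eta>0$. There are $b$ and $C$ such that, for small $z>0$ and large $L$, some unit vector has gain at least

$$V\Big[-2Uz\int f-z^2\int\Delta f^2-\eta(z^2+|U|z)-C|U|z^2\Big].$$

With $n=z^2V(\|f\|^2+\eta)$, it is a combination of at most $e^{n(\ln z^{-2}+C)}$ Wannier determinants. It is also a combination of at most $e^{4n(\ln z^{-2}+C)}$ plane-wave determinants.

*Proof.* Take $b$ so large that the momenta occurring in $\Phi=Q[f]|F\rangle$ lie in squares that avoid the Fermi curve. Expand $\Phi$ in Wannier determinants. A coefficient depends only on the four squares and the differences of the four centres.

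These coefficients are Riemann sums for the Fourier coefficients of $f$ restricted to the squares, so they converge as $L\to\infty$. Also $\|\Phi\|^2/V\to\|f\|^2$, which by Parseval is the squared norm per site of the limiting coefficients. Hence all but an arbitrarily small fraction of $\|\Phi\|^2$ comes from quadruples of bounded diameter, uniformly for large $L$.

Tile the lattice by $\ell\times\ell$ cells $u$, where $\ell\ge b$ is a power of two. Let $q_u|F\rangle$ be the part of $\Phi$ whose four centres lie in $u$, and put $\Phi'=\sum_uq_u|F\rangle$. For large $\ell$, the ratio $\|\Phi-\Phi'\|/\sqrt V$ is as small as we wish. Set

$$\Psi=\prod_u\frac{1+zq_u}{\sqrt Z}\,|F\rangle,\qquad Z=1+z^2\|q_u|F\rangle\|^2 .$$

In $\Psi$, each cell holds equal numbers of the four species. A term of $T$ or $Q$ therefore has zero expectation unless all its orbitals lie in one cell. Consequently

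$$\langle T\rangle=z^2Z^{-1}\langle\Phi'|T|\Phi'\rangle,\qquad\langle Q\rangle=zZ^{-1}\langle\Phi'|Q|F\rangle .$$

We have $\langle\Phi|T|\Phi\rangle/V\to\int\Delta f^2$ and $\langle\Phi|Q|F\rangle/V\to\int f$. Replacing $\Phi$ by $\Phi'$ changes these by an arbitrarily small amount, because $T\le32$ on states with four excitations and $\|Q|F\rangle\|\le\sqrt V$. Finally $Z=1+O(z^2)$, and $|\langle R\rangle|\le Cz^2V$ by (3). This gives the gain.

The number of occupied cells is binomial, with mean at most $z^2V(\|f\|^2+o(1))$. Discard the configurations with more than $n$ occupied cells and renormalize. Their weight is exponentially small in $V$, so the energy changes by $o(1)$.

At most $\sum_{j\le n}\binom VjC_\ell^j$ Wannier determinants remain. The vector has at most $4n$ excitations, so it involves at most $\sum_{j\le4n}\binom{2V}j$ plane-wave determinants. These sums obey the stated bounds. ∎

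**Lower bounds in Theorem 1.** For (a), choose $\lambda>0$ with $r_\lambda=\int(\Delta+\lambda)^{-2}<r$. Take $z=|U|$ and $f=-\operatorname{sgn}(U)\,w/(\Delta+\lambda)$. For small $\eta$ and $U$, at most $N_\nu$ Wannier determinants are used. As $U\to0$ and then $\eta,\varepsilon\to0$, the bound on the gain divided by $U^2V$ tends to

$$\int\Big[\frac2{\Delta+\lambda}-\frac\Delta{(\Delta+\lambda)^2}\Big]=m(\lambda)+\lambda r_\lambda\ge\gamma(r_\lambda).$$

Let $r_\lambda$ increase to $\min(r,r_*)$. This bounds $G_{\rm loc}$ from below, and with it $G_{\rm any}$ and $G_\infty$. For plane waves, impose $4r_\lambda<r$ instead.

For (b), take $f=-\operatorname{sgn}(U)\,w$. Use $z^2=\nu/(\kappa^2+2\eta)$ for Wannier orbitals and a quarter of this for plane waves. Let $\nu\to0$ and then $\eta,\varepsilon\to0$. ∎

### 3.3 Counting states

The next lemma is the main step. Its analogue for sparse vectors on the Boolean cube is the near-optimality of Hamming balls [18].

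**Lemma 2.** Fix an admissible $f$ and a constant $K$. Let $\psi$ be a unit vector with $\langle\mathcal N_A\rangle\le K\nu V$.

1. If $\psi$ is a sum of $N_\nu$ spin products, then $|\langle Q[f]\rangle|\le(\|f\|+o(1))V\sqrt\nu$.
2. If $\psi$ is a combination of $N_\nu$ plane-wave determinants, then $|\langle Q[f]\rangle|\le(\|f\|+o(1))V\sqrt{\nu/3}$.

Here $L\to\infty$ and then $\nu\to0$, uniformly in $\psi$, in $B$ and in the kept modes.

*Proof.* Tile the lattice by $\ell\times\ell$ cells. Let $Q_u$ collect the terms of (4) whose four sites lie in cell $u$.

The remaining terms have total absolute coefficient at most $\delta_\ell V$, where $\delta_\ell\to0$, and bounded total coefficient at each $x$. Each is bounded by its coefficient times $\|A_4(x)\psi\|$. By Cauchy–Schwarz they contribute at most $CV\sqrt{K\delta_\ell\nu}$. We will send $\ell\to\infty$ last.

The operator $Q_u^\dagger Q_u$ conserves the number of excitations in $u$. It is at most $\ell^2\sum|\check f|^2$ when $u$ is empty, and at most $C_\ell$ otherwise. Also $Q_u^\dagger$ annihilates an empty cell. Thus

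$$\sum_u\|Q_u\psi\|^2\le V(\|f\|^2+o(1)),\qquad\sum_u\|Q_u^\dagger\psi\|^2\le C_\ell K\nu V.\tag{6}$$

Let $\Pi_u$ project onto configurations in which $u$ contains all four species, so that $Q_u=\Pi_uQ_u$. Put $M=\ln(1/\nu)$. In each case we will choose projections $\Gamma_u,\Gamma'_u$, diagonal in the position basis, with

$$\Gamma_uQ_u=Q_u\Gamma_u',\qquad\sum_u\langle1-\Gamma'_u\rangle\le2KV/M.\tag{7}$$

Define $q$ by $qV=\sum_u\langle\Gamma_u\Pi_u\rangle$. We have

$$\langle Q_u\rangle=\langle\Gamma_u\Pi_u\psi,\,Q_u\psi\rangle+\langle Q_u^\dagger\psi,\,(1-\Gamma'_u)\psi\rangle .$$

By (6) and (7),

$$\Big|\sum_u\langle Q_u\rangle\Big|\le V\sqrt q\,(\|f\|+o(1))+C_{\ell,K}V\sqrt{\nu/M}.$$

It remains to show that $q\le(1+o(1))\nu$ in case 1 and $q\le(1+o(1))\nu/3$ in case 2.

*Case 1.* Measure all positions. Let $\alpha_u$ and $\beta_u$ indicate that $u$ contains an up or a down excitation, respectively. The entanglement entropy between the spins is at most $\ln N_\nu$. By Holevo's bound [19], so is the mutual information $I(\alpha:\beta)$.

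Order the cells, and let $h_u$ denote the values of $\beta$ in the earlier cells. The chain rule gives

$$\ln N_\nu\ge\sum_uI(\alpha_u:\beta_u\mid h_u).$$

For a given value of $h_u$, let $p_\uparrow$, $p_\downarrow$ and $p$ be the conditional probabilities of $\alpha_u=1$, of $\beta_u=1$, and of both. Let $\Gamma_u=\Gamma'_u$ select the values with $p_\uparrow,p_\downarrow\le M\nu$. This projection concerns only earlier cells, so it commutes with $Q_u$. Markov's inequality completes the proof of (7).

A relative entropy is a sum of nonnegative terms $x\ln(x/y)-x+y$. Keeping one term shows that, for a selected value of $h_u$, the mutual information is at least

$$p\ln\frac p{p_\uparrow p_\downarrow}-p\ \ge\ p\ln\frac1{M^2\nu}+p\Big(\ln\frac p\nu-1\Big)\ \ge\ p\ln\frac1{M^2\nu}-\nu .$$

The event $\Pi_u$ implies $\alpha_u=\beta_u=1$. Summing over cells gives $\ln N_\nu\ge qV\ln(1/(M^2\nu))-\nu V$, as required.

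*Case 2.* Let $\Gamma_u$ select $\mathcal N_A\le M\nu V$, and let $\Gamma'_u$ select $\mathcal N_A\le M\nu V-4$. Again (7) follows from Markov's inequality.

Write $n_i$ for the number of $A$-excitations of species $i$, and consider three measurements:

- $X$: the momenta of species 1, 2 and 3.
- $X'$: the positions of species 1, 2 and 3.
- $Y$: the positions of species 4, together with $n_1,n_2,n_3$.

The measurement $Y$ commutes with the other two. Since $X$ takes at most $N_\nu$ values, its Shannon entropy satisfies $S(X|Y)\le\ln N_\nu$.

For two orthonormal bases with squared overlaps at most $c$, the two measurement entropies of any mixed state sum to at least $-\ln c$ [20]. Given $Y$, Hadamard's determinant inequality gives $c\le\prod_{i\le3}(n_i/V)^{n_i}$. Therefore

$$S(X|Y)+S(X'|Y)\ge\mathbb E\sum_{i\le3}n_i\ln(V/n_i).\tag{8}$$

Let $j$ be the number of cells containing all four species. Given $Y$ and $j$, there are at most $2^{n_4}$ choices for these cells. Each other species is specified by one position in each such cell and by its remaining $n_i-j$ positions. Moreover,

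$$\ln\binom V{n_i-j}\le(n_i-j)\ln(V/n_i)+n_i .$$

It follows that

$$S(X'|Y)\le\mathbb E\sum_{i\le3}(n_i-j)\ln(V/n_i)+C_\ell\langle\mathcal N_A\rangle+\ln(V+1).$$

Subtract this from (8). All the quantities $j\ln(V/n_i)$ are nonnegative, so we may restrict their expectation to the event $\mathcal N_A\le M\nu V$. This gives

$$\ln N_\nu\ge3qV\ln\frac1{M\nu}-C_\ell K\nu V-\ln(V+1),$$

and hence $q\le(1+o(1))\nu/3$. ∎

### 3.4 Weak coupling

In this subsection $B=F$. We need two bounds in terms of the kinetic energy. The first is a form of the completion of squares used for Fermi gases [21].

**Lemma 3.** For admissible $f$, as $L\to\infty$,

$$|\langle Q[f]\rangle|^2\le V\langle T\rangle\Big[\int\frac{f^2}\Delta+C_f\sqrt{\langle\mathcal N_A\rangle/V}+o(1)\Big].$$

*Proof.* Insert $1=\sum_i|\xi(k_i)|/\Delta$ into (4). Then

$$Q[f]=\sum_{i,k}\sqrt{|\xi(k)|}\,A^\dagger_{i,k}J_{i,k},$$

where $J_{i,k}$ is cubic in creators, with smooth kernel $\pm\sqrt{|\xi(k_i)|}\,f/\Delta$. Cauchy–Schwarz and Parseval give

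$$|\langle Q[f]\rangle|^2\le(1+o(1))\langle T\rangle\sum_{i,x}\|J_i(x)\psi\|^2 .$$

Normal-order $J_i(x)^\dagger J_i(x)$. The constant terms sum over $i$ to $\int f^2/\Delta+o(1)$. The other terms have summable coefficients and end in an annihilator. Their sum over $x$ is at most $C_f\sqrt{V\langle\mathcal N_A\rangle}$. ∎

**Lemma 4.** Let $0<|U|<1$ and $\tau=\langle T\rangle/V+U^4$. For large $L$, with $C$ independent of $U$ and $\varepsilon$,

$$|\langle Q\rangle|\le CV\sqrt\tau,\qquad|\langle Q-Q[w]\rangle|\le CV\sqrt{\tau\,\omega(3\varepsilon)},\qquad|\langle R\rangle|\le CV\tau^{3/5}.$$

*Proof.* Note that $\tau$ is bounded. Split each field at energy $s$. The low part has norm at most $\sqrt{\omega(s)}$, and the high part obeys $\sum_x\|a^{\rm high}(x)\psi\|^2\le V\tau/s$. Taking $s=\tau^{1/2}$ for one field and $s=\tau^{1/3}$ for two gives

$$\sum_x\|a\,\psi\|^2\le CV\tau^{9/20},\qquad\sum_x\|aa\,\psi\|^2\le CV\tau^{3/5}.$$

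For three fields, use energy shells with upper edges $s_j=2^jU^4$. Group the terms by the highest shell present, and let a field from that shell act first:

$$\|aaa\,\psi\|\le\omega(s_0)^{3/2}+\sum_{j\ge1}\sum_i\omega(s_j)\,\|a_i^{(j)}\psi\| .$$

The sum of $\omega(s_j)^2/s_j$ over occupied shells is bounded. Cauchy–Schwarz therefore gives $\sum_x\|aaa\,\psi\|^2\le CV\tau$. This also holds with momentum cutoffs bounded by 1 on the fields.

The bounds on $Q$ and $R$ follow by Cauchy–Schwarz. Finally, $Q-Q[w]$ telescopes into four terms, each containing a field of norm at most $\sqrt{\omega(3\varepsilon)}$. Apply the three-field bound to the other factors. ∎

**Upper bounds in Theorem 1(a).** We may assume that the gain is nonnegative. Then (1) and Lemma 4 give $\tau\le U^4+C|U|\sqrt\tau$, so $\tau\le CU^2$. In particular $\langle\mathcal N_A\rangle\le CU^2V/\varepsilon$, and Lemma 2 applies with $K=C/(r\varepsilon)$. By Lemma 4, the gain is at most

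$$-\langle T\rangle+2|U|\,|\langle Q[w]\rangle|+CU^2V\big(\sqrt{\omega(3\varepsilon)}+|U|^{1/5}\big).$$

For $\lambda\ge0$, split $w=w_1+w_2$, where $w_1=w\Delta/(\Delta+\lambda)$ and $w_2=w\lambda/(\Delta+\lambda)$. Lemma 3 gives

$$-\langle T\rangle+2|U|\,|\langle Q[w_1]\rangle|\le U^2V\Big[\int\frac\Delta{(\Delta+\lambda)^2}+o(1)\Big].$$

Put $r'=r$ for spin products and $r'=r/3$ for plane waves. Lemma 2 gives

$$2|U|\,|\langle Q[w_2]\rangle|\le U^2V\big[2\sqrt{r'}\,\|w_2\|+o(1)\big]\le U^2V\Big[\lambda r'+\int\frac\lambda{(\Delta+\lambda)^2}+o(1)\Big].$$

The two bounds add to $U^2V[m(\lambda)+\lambda r'+o(1)]$. Let $\varepsilon\to0$ and minimize over $\lambda$ to obtain $\gamma(r')$.

For $\lambda=0$ we have $w_2=0$, and no assumption on the form of the state is used. This gives the upper bound on $G_\infty$. ∎

### 3.5 Fixed coupling

It remains to prove the plane-wave upper bound in Theorem 1(b). Let $\psi$ be a combination of $N_\nu$ plane-wave determinants with nonnegative gain. Since $T\ge0$, it suffices to show

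$$|\langle W\rangle|\le(2\kappa/\sqrt3+o(1))V\sqrt\nu .$$

Relative to $F$, the state may have too many excitations for Lemma 2. We find a better reference determinant by random conditioning, an idea from [22].

Fix $\theta\in(0,1)$. Put the $2V$ momentum modes in random order and measure the first $\lceil2\theta V\rceil$. The resulting state $\psi'$ still involves at most $N_\nu$ determinants. A term of $W$ survives exactly when none of its four modes is measured, so

$$\mathbb E\langle W\rangle_{\psi'}=\big((1-\theta)^4+o(1)\big)\langle W\rangle_\psi.\tag{9}$$

The mean conditional entropy of the next mode is nonincreasing along the random order. These entropies sum to at most $\ln N_\nu$. Let $p_k\le1/2$ be the probability in $\psi'$ of the less likely occupation of mode $k$. With $h$ the binary entropy, it follows that

$$\mathbb E\sum_kh(p_k)\le V\nu\ln(1/\nu)/\theta.\tag{10}$$

Now draw a determinant $B$ from the distribution $|\psi'|^2$, and count the excitations of $\psi'$ relative to $B$. On average, mode $k$ is excited with probability at most $2p_k$.

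Call a mode *bad* if $p_k>\sqrt\nu$, or if $|\xi(k)|\ge\varepsilon$ and $B$ differs from $F$ there. Call it *good* otherwise. We have $h(p)\ge p$ for $p\le1/2$, and $h(p)\ge\frac12p\ln(1/\nu)$ for $p\le\sqrt\nu$. So (10) gives

$$\mathbb E\langle\mathcal N\rangle\le2V\nu\ln(1/\nu)/\theta,\qquad\mathbb E\langle\mathcal N_{\rm good}\rangle\le4V\nu/\theta.\tag{11}$$

Unconditionally, $B$ has distribution $|\psi|^2$. Its mean kinetic excitation energy is thus $\langle T\rangle_\psi$. Because the gain is nonnegative, (5) bounds this by $|U|V\sqrt{\nu\ln(1/\nu)}$. Together with (10), this shows that the fraction $\delta$ of bad modes has $\mathbb E\delta\le\nu^{1/3}$ for small $\nu$.

Keep as $A$-modes the good modes with $|\xi|\ge\varepsilon$. Split each field into its bad part, its good part weighted by $1-\chi$, and its good part weighted by $\chi$. The product of the four last parts has expectation $\langle Q[w]\rangle$. Every other term of $Q$ has a factor of small norm. Bounding that factor by its norm, and using (3) for $R$, gives

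$$|\langle W\rangle_{\psi'}|\le2|\langle Q[w]\rangle|+C\sqrt{\delta V\langle\mathcal N\rangle}+C\sqrt{\omega(3\varepsilon)V\langle\mathcal N_{\rm good}\rangle}+C\langle\mathcal N\rangle .$$

By (11) and Cauchy–Schwarz, the second and fourth terms have mean $o(V\sqrt\nu)$. The third has mean at most $CV\sqrt{\nu\,\omega(3\varepsilon)/\theta}$.

When $\langle\mathcal N_{\rm good}\rangle\le K\nu V$, apply case 2 of Lemma 2 to the first term, noting that $\|w\|\le\kappa$. The complementary event has probability at most $4/(K\theta)$. Since $|\langle Q[w]\rangle|\le\sqrt{V\langle\mathcal N_{\rm good}\rangle}$, that event contributes at most $CV\sqrt\nu/(\theta\sqrt K)$. With (9), we obtain

$$(1-\theta)^4\,\frac{|\langle W\rangle_\psi|}{V\sqrt\nu}\le\frac{2\kappa}{\sqrt3}+C\sqrt{\frac{\omega(3\varepsilon)}\theta}+\frac C{\theta\sqrt K}+o(1).$$

Let $\nu\to0$, then $K\to\infty$, $\varepsilon\to0$ and finally $\theta\to0$. This completes the proof of Theorem 1. ∎

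## 4 Conclusion

On large lattices, the momentum basis of [3] can be replaced by a Wannier basis of at most cube-root size, up to $o(1)$ in the exponent. This holds for any fixed fraction of the correlation energy at weak coupling, and for small exponential rates at every coupling. At weak coupling, the new basis is optimal among all expansions in spin-definite determinants, and its accuracy is given by the function $\gamma$ in (2). The first-order correction does not rescue an optimal momentum basis of polynomial size.

These results are asymptotic, and they supply no new energies for the $4\times4$ and $8\times8$ lattices. The optimal cost remains exponential in the volume, and second-order perturbation theory gives the leading weak-coupling energy far more cheaply, though without a variational state. Two questions remain open: whether the plane-wave exponent is exactly four times the optimal one, and which orbitals are optimal at intermediate coupling.
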